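\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dvec}{\boldsymbol{d}}
\newcommand{\Dvec}{\boldsymbol{D}}
\newcommand{\evec}{\boldsymbol{e}}
\newcommand{\uvec}{\boldsymbol{u}}
\newcommand{\xvec}{\boldsymbol{x}}
\newcommand{\yvec}{\boldsymbol{y}}
\newcommand{\Xvec}{\boldsymbol{X}}
\newcommand{\Yvec}{\boldsymbol{Y}}
\newcommand{\lvec}{\boldsymbol{\ell}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\betavec}{\boldsymbol{\beta}}
\newcommand{\etavec}{\boldsymbol{\eta}}
\newcommand{\thetavec}{\boldsymbol{\theta}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Integers}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vmin}{v_{\min}}
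\newcommand{\vmax}{v_{\max}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the enumeration formula\\ for dense uniform hypergraphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Greenhill, Isaev, Makai and McKay proved an asymptotic formula for the number of
sufficiently dense $r$-uniform hypergraphs with a given degree sequence.
We give a short and self-contained proof of their theorem.
The Fourier integral which counts the hypergraphs is split into two parts.
One is estimated using Jensen's inequality and the Gaussian Poincar\'e inequality,
and the other by exchanging one vertex of a random edge.
The argument treats all edge sizes and densities together, and gives the formula
under a weaker hypothesis and with a smaller, explicit error term.
\end{abstract}

\section{Introduction}\label{s:intro}

A basic question about hypergraphs is how many of them have prescribed degrees.
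In this paper an \emph{$r$-uniform hypergraph} is a set of $r$-element subsets,
called \emph{edges}, of the vertex set $[n]=\{1,\ldots,n\}$, and the \emph{degree}
of a vertex counts the edges to which it belongs.
Greenhill, Isaev, Makai and McKay~\cite{GIMM} answered the question asymptotically
for $3\le r\le n-3$, provided that there are enough edges and non-edges and the
degrees are not too uneven. Our purpose is to give a simpler proof of their theorem.

Throughout, $3\le r\le n-3$ and $\dvec=(d_1,\ldots,d_n)$ is a sequence of positive
integers such that
\begin{equation}\label{parity}
   r \ \text{ divides } \ d_1+\cdots+d_n .
\end{equation}
Let $d$ be the mean of $d_1,\ldots,d_n$, and let $H_r(\dvec)$ be the number of
$r$-uniform hypergraphs on $[n]$ with degree sequence $\dvec$.
Both $r$ and $\dvec$ may depend on $n$, and asymptotic statements refer to $n\to\infty$.

Sparse degree sequences were treated by Dudek, Frieze, Ruci\'nski and
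\v{S}ileikis~\cite{DFRS} and by Blinovsky and Greenhill~\cite{BG}.
Kam\v{c}ev, Liebenau and Wormald~\cite{KLW} covered a wide range of densities for
nearly regular sequences.
In the dense range the standard tool is Fourier inversion, which McKay and
Wormald~\cite{McKW} applied to graphs.
Barvinok and Hartigan~\cite{BH} used it to obtain a Gaussian formula for the number
of 0-1 points in a polytope. Their general theorem needs the least eigenvalue of the
covariance matrix to be of larger order than the square of the dimension, which
excludes $r=3$. Benson-Putnins~\cite{BP} extended their formula for $r$-partite
hypergraphs down to $r=3$.
Kuperberg, Lovett and Peled~\cite{KLP} proved a local limit theorem which counts
regular hypergraphs when $r$ is sufficiently large.

The only earlier proof of the theorem of~\cite{GIMM} that we know is the original one.
It rests on the complex martingale theory of Isaev and McKay~\cite{IM}.
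To apply that theory it estimates the entries of an inverse covariance matrix and
the norms of a diagonalising matrix. It also needs mixed Gaussian moments,
a dyadic decomposition, and a reduction by complementation to the case where
$r\le n/2$ and the density is at most~$\frac12$. We need none of these steps.

\subsection{Notation and statement of results}\label{s:results}

Put $N:=\binom nr$ and $s:=\min\{r,n-r\}$. The letters $W,W'$ always denote
$r$-subsets of $[n]$. For a vector $\xvec\in\Reals^n$ we write
$x_W:=\sum_{j\in W}x_j$.

Suppose that $\betavec\in\Reals^n$ solves the system
\begin{equation}\label{exact}
   \sum_{W\ni j}\lambda_W=d_j\quad (j\in[n]),
   \qquad\text{where}\quad
   \lambda_W:=\frac{e^{\beta_W}}{1+e^{\beta_W}} .
\end{equation}
Summing over $j$ shows that the \emph{density} $\lambda:=d/\binom{n-1}{r-1}$ is
the mean of the numbers~$\lambda_W$.
Let $v_W:=\lambda_W(1-\lambda_W)$, and let $A$ be the $n\times n$ matrix whose
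$(j,k)$ entry is $\frac12\sum_{W\supseteq\{j,k\}}v_W$, including when $j=k$.
Writing $|A|$ for its determinant, define
\[
   G_r(\dvec):=\frac{r}{2^n\,\pi^{n/2}\,|A|^{1/2}}\,
   \prod_W \lambda_W^{-\lambda_W}(1-\lambda_W)^{-(1-\lambda_W)} .
\]
Here is the theorem that we reprove.

\begin{theorem}[{\cite[Theorem~1.1]{GIMM}}]\label{thm:main}
Let $3\le r\le n-3$, let $\dvec$ satisfy \eqref{parity}, and assume that
\begin{equation}\label{mainineq}
   r^3(n-r)^3\log n\ll\lambda(1-\lambda)\,nN .
\end{equation}
If \eqref{exact} has a solution $\betavec$ with
\begin{equation}\label{beta-range}
   \max_{j,k\in[n]}|\beta_j-\beta_k|=O\biggl(\frac{n}{r(n-r)}\biggr),
\end{equation}
then $H_r(\dvec)=(1+O(\eps))\,G_r(\dvec)$, where
\[
   \eps:=\frac{r(n-r)n}{\lambda(1-\lambda)N}
   +\frac{\log^9 n}{n^2}\biggl(\frac{r^3(n-r)^3}{\lambda(1-\lambda)N}\biggr)^{\!3/2}
   +n^{-\Omega(\log n)}=o\bigl((\log n)^{-1}\bigr).
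\]
The constant in $O(\eps)$ is determined by the constant in \eqref{beta-range}.
\end{theorem}

We will deduce it from a non-asymptotic statement. Let $\vmin$ and $\vmax$ be the
least and greatest of the numbers $v_W$, and put
\[
   M:=N\vmin,\qquad \kappa:=65\,s\,\vmax/\vmin .
\]

\begin{theorem}\label{thm:explicit}
Let $3\le r\le n-3$, let $\dvec$ satisfy \eqref{parity}, and let $\betavec$ solve
\eqref{exact}. If $M\ge 2n^2\kappa\log\kappa$, then
\[
   \biggl|\frac{H_r(\dvec)}{G_r(\dvec)}-1\biggr|\le\frac{4n^2}{M}.
\]
\end{theorem}

To compare the two results, suppose that $r\le n/2$, $\lambda\le\frac12$ and
\eqref{beta-range} holds. Then Theorem~\ref{thm:main} requires $d\gg nr^4\log n$,
and $\eps$ has order at least $nr^2/d$. Theorem~\ref{thm:explicit} applies once $d$
exceeds a large constant times $nr^2\log r$, and its error is $O(nr/d)$.

\subsection{Structure of the paper}\label{s:structure}

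Section~\ref{s:outline} derives both theorems from two lemmas about a Fourier integral.
Section~\ref{s:bounds} collects some elementary bounds, and the two lemmas are
proved in Section~\ref{s:evaluate}.

Several ideas are borrowed. The passage to independent edges is the maximum
entropy identity of~\cite[Theorem~3.3]{BH}, and the integral is the one used
in~\cite{GIMM}. From~\cite{KLP} we take the use of a Voronoi cell as the domain,
the comparison of the largest value of $\theta_W^2$ with its mean, and the idea of
rounding $\thetavec$ to a nearby lattice point.
Pairs of edges differing in one vertex are used in~\cite{GIMM} to bound the
integrand far from its peaks; by averaging over all such pairs we obtain one bound
for the whole domain.
Error terms of order (dimension)$^2$/(sample size) were obtained by
Anya Katsevich~\cite{KatL} for Laplace integrals and by Alexander
Katsevich~\cite{KatS} for saddle-point approximations of densities.
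The latter controls the oscillatory part of the integral by a Poincar\'e
inequality, as we do.

\section{Proof outline for Theorems~\ref{thm:main} and~\ref{thm:explicit}}\label{s:outline}

Form a random hypergraph by including each $W$ independently with probability
$\lambda_W$, and let $\Dvec$ be its degree sequence.
By \eqref{exact} we have $\sum_j\beta_jd_j=\sum_W\lambda_W\beta_W$, so each
hypergraph with degree sequence $\dvec$ occurs with probability
\[
   \exp\Bigl(\sum_j\beta_jd_j\Bigr)\prod_W(1-\lambda_W)
   =\prod_W\lambda_W^{\lambda_W}(1-\lambda_W)^{1-\lambda_W}.
\]
Thus $H_r(\dvec)$ is $\Prob(\Dvec=\dvec)$ divided by this product.
Fourier inversion gives
$\Prob(\Dvec=\dvec)=(2\pi)^{-n}\int_{[-\pi,\pi]^n}F$, where, using \eqref{exact} again,
\begin{equation}\label{eq:F}
   F(\thetavec):=\E\,e^{i\langle\thetavec,\Dvec-\dvec\rangle}
   =\prod_W e^{-i\lambda_W\theta_W}\bigl(1-\lambda_W+\lambda_We^{i\theta_W}\bigr).
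\end{equation}
We will compare $F$ with $e^{-q/2}$, where
\[
   q(\thetavec):=\sum_Wv_W\theta_W^2=2\,\thetavec^{\mathrm t}A\thetavec,
   \qquad
   Z:=\int_{\Reals^n}e^{-q/2}=\frac{\pi^{n/2}}{|A|^{1/2}} .
\]
The form $q$ is positive definite, by \eqref{eq:meansquare} below.

Let $\one:=(1,\ldots,1)$ and consider the lattice
$L:=2\pi\Integers^n+\frac{2\pi}{r}\Integers\one$. Note that
\begin{equation}\label{eq:L}
   \ell_W\in2\pi\Integers\qquad\text{for all $\lvec\in L$ and all $W$.}
\end{equation}
By \eqref{parity}, the entries of $\Dvec-\dvec$ always sum to a multiple of $r$,
so $F$ is $L$-periodic. The Voronoi cell
\[
   \calV:=\{\thetavec\in\Reals^n: q(\thetavec)\le q(\thetavec-\lvec)
   \text{ for all }\lvec\in L\}
\]
is a fundamental domain for $L$, up to a null set. Since $2\pi\Integers^n$ has
index $r$ in $L$, we have $\int_{[-\pi,\pi]^n}F=r\int_\calV F$, and therefore
\begin{equation}\label{eq:ratio}
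   \frac{H_r(\dvec)}{G_r(\dvec)}=\frac1Z\int_\calV F .
\end{equation}

We split the integral at the boundary of the ellipsoid
\[
   \calE:=\{\thetavec\in\Reals^n: q(\thetavec)\le M/n\}.
\]
The following two lemmas hold without any lower bound on $M$.

\begin{lemma}\label{lem:inside}
We have $\calE\subseteq\calV$ and\/
$\displaystyle\biggl|\int_\calE\bigl(F-e^{-q/2}\bigr)\biggr|\le\frac{2n^2}{M}\,Z$.
\end{lemma}

\begin{lemma}\label{lem:outside}
For all $\thetavec\in\calV$ we have $|F(\thetavec)|\le e^{-q(\thetavec)/\kappa}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Write
\[
   \int_\calV F-Z=\int_\calE\bigl(F-e^{-q/2}\bigr)
   +\int_{\calV\setminus\calE}F-\int_{\Reals^n\setminus\calE}e^{-q/2},
\]
and put $z:=M/(\kappa n^2)$. By Lemma~\ref{lem:outside} and the fact that
$\kappa\ge2$, each of the last two integrals has absolute value at most
\[
   \int_{\Reals^n\setminus\calE}e^{-q/\kappa}
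   \le e^{-M/(2\kappa n)}\int_{\Reals^n}e^{-q/(2\kappa)}
   =(\kappa e^{-z})^{n/2}\,Z .
\]
Since $z\ge2\log\kappa$ and $n\ge6$,
\[
   (\kappa e^{-z})^{n/2}\le e^{-nz/4}\le e^{-z/2}\,e^{-z}
   \le\frac1{\kappa z}=\frac{n^2}{M}.
\]
The theorem now follows from Lemma~\ref{lem:inside} and \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be the constant in \eqref{beta-range}. As $r(n-r)\ge sn/2$ and
$|W\setminus W'|=|W'\setminus W|\le s$, we have $|\beta_W-\beta_{W'}|\le2C$ for
all $W,W'$. Both $\log\lambda_W$ and $\log(1-\lambda_W)$ are 1-Lipschitz functions
of $\beta_W$. Hence the numbers $\lambda_W$ are within a factor $e^{2C}$ of each
other and of their mean $\lambda$, and likewise for $1-\lambda_W$. It follows that
\[
   \kappa\le65\,e^{4C}s,\qquad M\ge e^{-4C}\lambda(1-\lambda)N .
\]
Now \eqref{mainineq} gives $M\gg s^3n^2\log n$, while
$\kappa\log\kappa=O(s\log n)$. So Theorem~\ref{thm:explicit} applies for large $n$.
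Since $r(n-r)\ge n$, its error bound satisfies
\[
   \frac{4n^2}{M}\le4e^{4C}\,\frac{r(n-r)n}{\lambda(1-\lambda)N}\le4e^{4C}\eps .
\]
Finally, by \eqref{mainineq} the first two terms of $\eps$ are $o(1/\log n)$ and
$o(n^{-1/2}\log^{15/2}n)$ respectively, so $\eps=o(1/\log n)$.
\end{proof}

\section{Properties of $q$ and of the factors of $F$}\label{s:bounds}

Let $\|\cdot\|$ be the Euclidean norm. Any $\thetavec\in\Reals^n$ can be written
as $t\one+\yvec$ with $\sum_jy_j=0$, and then $\theta_W=rt+y_W$.
A uniformly random $W$ contains a given vertex with probability $\frac rn$ and a
given pair with probability $\frac{r(r-1)}{n(n-1)}$. Since
$\sum_{j\ne k}y_jy_k=-\|\yvec\|^2$ and $y_W$ has mean zero, we obtain
\begin{equation}\label{eq:meansquare}
   \frac1N\sum_W\theta_W^2=(rt)^2+m(\yvec),\quad\text{where}\quad
   m(\yvec):=\frac1N\sum_Wy_W^2=\frac{r(n-r)}{n(n-1)}\,\|\yvec\|^2 .
\end{equation}
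The next lemma contains all that we need to know about the size of $A^{-1}$.

\begin{lemma}\label{lem:max}
For all $\thetavec\in\Reals^n$ and all $W$ we have
$\theta_W^2\le(n/M)\,q(\thetavec)$.
\end{lemma}

\begin{proof}
Let $\one_W$ be the indicator vector of $W$. With $t$ and $\yvec$ as above,
the Cauchy--Schwarz inequality gives
\[
   y_W^2=\bigl\langle\one_W-\tfrac rn\one,\,\yvec\bigr\rangle^2
   \le\frac{r(n-r)}{n}\,\|\yvec\|^2=(n-1)\,m(\yvec).
\]
Applying it again, and then using \eqref{eq:meansquare},
\[
   \theta_W^2\le n\Bigl((rt)^2+\frac{y_W^2}{n-1}\Bigr)
   \le\frac nN\sum_{W'}\theta_{W'}^2\le\frac nM\,q(\thetavec).\qedhere
\]
\end{proof}

We also need two standard estimates for a single factor of \eqref{eq:F}.
Let $|x|_{2\pi}$ denote the distance from $x\in\Reals$ to $2\pi\Integers$.

\begin{lemma}\label{lem:factor}
Let $0<p<1$, $v:=p(1-p)$ and $\varphi(x):=e^{-ipx}(1-p+pe^{ix})$.
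\begin{itemize}
\item[\emph{(a)}] For all real $x$ we have
$|\varphi(x)|\le\exp\bigl(-\frac15v\,|x|_{2\pi}^2\bigr)$.
\item[\emph{(b)}] If $|x|\le1$ then
$\varphi(x)=\exp\bigl(-\frac12vx^2-\frac i6v(1-2p)x^3+h\bigr)$ for some complex
$h$ with $|h|\le\frac16vx^4$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|\varphi(x)|^2=1-2v(1-\cos x)$. Part (a) follows because
$1-\cos x\ge2|x|_{2\pi}^2/\pi^2\ge\frac15|x|_{2\pi}^2$.

On $[-1,1]$ we have $|\varphi|^2\ge1-v\ge\frac34$, so $\varphi$ has a smooth
logarithm $\psi$ there with $\psi(0)=0$. Put $\omega:=pe^{ix}/(1-p+pe^{ix})$ and
$w:=\omega(1-\omega)$. Then $\omega'=iw$, and so
\[
   \psi'=i(\omega-p),\qquad\psi''=-w,\qquad
   \psi'''=-iw(1-2\omega),\qquad\psi^{(4)}=w(1-6w).
\]
As $|w|=v/|\varphi|^2\le\frac43v\le\frac13$, we have $|\psi^{(4)}|\le4v$.
At $x=0$ we have $\omega=p$ and $w=v$, so (b) is Taylor's theorem with the
remainder in integral form.
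\end{proof}

\section{Estimating the integral}\label{s:evaluate}

\subsection{Proof of Lemma~\ref{lem:inside}}

We will use the Gaussian Poincar\'e inequality~\cite[Theorem~3.20]{BLM}: if $\Yvec$
is a standard Gaussian vector in $\Reals^n$ and $P$ is a real polynomial, then
\begin{equation}\label{eq:poincare}
   \Var P(\Yvec)\le\E\,\|\nabla P(\Yvec)\|^2 .
\end{equation}
(If $P$ has coefficients $c_\alpha$ in the orthonormal Hermite basis, then the two
sides are $\sum_{\alpha\ne0}c_\alpha^2$ and $\sum_\alpha|\alpha|\,c_\alpha^2$.)

Let $\thetavec\in\calE$. By Lemma~\ref{lem:max}, $|\theta_W|\le1$ for every $W$.
Then \eqref{eq:L} gives $|\theta_W|\le|\theta_W-\ell_W|$ for all $\lvec\in L$, so
$\thetavec\in\calV$. Moreover, Lemma~\ref{lem:factor}(b) shows that
$F=e^{-q/2-if+h}$ on $\calE$, where $|h|\le g/6$ and
\[
   f(\thetavec):=\frac16\sum_Wv_W(1-2\lambda_W)\,\theta_W^3,\qquad
   g(\thetavec):=\sum_Wv_W\theta_W^4 .
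\]
The integral of $F$ over $\calE$ is real, since $\calE=-\calE$ and
$F(-\thetavec)=\overline{F(\thetavec)}$. Also,
\[
   \bigl|\operatorname{Re}e^{-if+h}-1\bigr|\le|e^h-1|+|\cos f-1|
   \le\bigl(e^{g/6}-1\bigr)+\tfrac12f^2 .
\]
Hence, if $\Xvec$ is a Gaussian vector with density $e^{-q/2}/Z$, then
\begin{equation}\label{eq:twoterms}
   \frac1Z\,\biggl|\int_\calE\bigl(F-e^{-q/2}\bigr)\biggr|
   \le\E\bigl[(e^{g(\Xvec)/6}-1)\,1_{\{\Xvec\in\calE\}}\bigr]
   +\tfrac12\,\E f(\Xvec)^2 .
\end{equation}

Write $\Xvec=T\Yvec$, where $T:=(2A)^{-1/2}$ and $\Yvec$ is standard Gaussian.
Put $\uvec_W:=T\one_W$. Then $(T\yvec)_W=\langle\uvec_W,\yvec\rangle$, and the
identity $q(T\yvec)=\|\yvec\|^2$ reads
\begin{equation}\label{eq:frame}
   \sum_Wv_W\langle\uvec_W,\yvec\rangle^2=\|\yvec\|^2\qquad(\yvec\in\Reals^n).
\end{equation}
Summing over an orthonormal basis gives $\sum_Wv_W\|\uvec_W\|^2=n$.
Lemma~\ref{lem:max} with $\thetavec=T\uvec_W$ gives $\|\uvec_W\|^2\le n/M$. Therefore
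\begin{equation}\label{eq:fourth}
   \sum_Wv_W\|\uvec_W\|^4\le\frac{n^2}{M}.
\end{equation}
Note that $X_W$ is distributed as $\|\uvec_W\|\,\xi$, where $\xi$ is a standard
normal variable.

We now bound the first term in \eqref{eq:twoterms}. Put $R:=M/n$.
For $\thetavec\in\calE$, the weights $p_W:=v_W\theta_W^2/R$ have sum at most~1, and
$g(\thetavec)=\sum_Wp_W\,R\theta_W^2$.
The function $e^x-1$ is convex, vanishes at~0, and is at most $xe^x$.
So Jensen's inequality gives
\[
   e^{g(\thetavec)/6}-1\le\sum_Wp_W\bigl(e^{R\theta_W^2/6}-1\bigr)
   \le\frac16\sum_Wv_W\theta_W^4\,e^{R\theta_W^2/6}.
\]
Each term on the right involves only one $\theta_W$. Using $R\|\uvec_W\|^2\le1$,
\eqref{eq:fourth} and $\E[\xi^4e^{\xi^2/6}]=3(3/2)^{5/2}<9$, we find that
\begin{equation}\label{eq:quartic}
   \E\bigl[(e^{g(\Xvec)/6}-1)\,1_{\{\Xvec\in\calE\}}\bigr]
   \le\frac96\sum_Wv_W\|\uvec_W\|^4\le\frac{3n^2}{2M}.
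\end{equation}

For the second term, let $P(\yvec):=f(T\yvec)$. For any unit vector $\evec$,
the Cauchy--Schwarz inequality and \eqref{eq:frame} give
\[
   \langle\nabla P(\yvec),\evec\rangle
   =\frac12\sum_Wv_W(1-2\lambda_W)\langle\uvec_W,\yvec\rangle^2\langle\uvec_W,\evec\rangle
   \le\frac12\,g(T\yvec)^{1/2}.
\]
Thus $\|\nabla P(\yvec)\|^2\le\frac14g(T\yvec)$. Since $P$ is odd, $\E P(\Yvec)=0$,
and so by \eqref{eq:poincare} and \eqref{eq:fourth},
\begin{equation}\label{eq:cubic}
   \E f(\Xvec)^2\le\frac14\,\E g(\Xvec)
   =\frac34\sum_Wv_W\|\uvec_W\|^4\le\frac{3n^2}{4M}.
\end{equation}
Substituting \eqref{eq:quartic} and \eqref{eq:cubic} into \eqref{eq:twoterms}
proves the lemma, as $\frac32+\frac38<2$. \qed

\subsection{Proof of Lemma~\ref{lem:outside}}

Fix $\thetavec\in\calV$ and put $\delta:=\frac1N\sum_W|\theta_W|_{2\pi}^2$.
Lemma~\ref{lem:factor}(a) gives $|F(\thetavec)|\le e^{-M\delta/5}$.
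We will find $\etavec\in\thetavec+L$ such that
\begin{equation}\label{eq:round}
   \frac1N\sum_W\eta_W^2\le13\,s\delta .
\end{equation}
This suffices, because then
$q(\thetavec)\le q(\etavec)\le13\,s\delta N\vmax=\kappa M\delta/5$.

Choose $W$ uniformly at random, and then choose $j\in W$ and $k\notin W$ uniformly.
By symmetry, $W':=(W\setminus\{j\})\cup\{k\}$ is a uniform $r$-set and $(j,k)$ is a
uniform ordered pair of distinct vertices.
Since $\theta_j-\theta_k=\theta_W-\theta_{W'}$, we have
\[
   \E\,|\theta_j-\theta_k|_{2\pi}^2
   \le2\,\E\,|\theta_W|_{2\pi}^2+2\,\E\,|\theta_{W'}|_{2\pi}^2=4\delta .
\]
So we can fix a vertex $k$ with
$\sum_j|\theta_j-\theta_k|_{2\pi}^2\le4(n-1)\delta$.

Take $\etavec\in\thetavec+2\pi\Integers^n$ such that
$|\eta_j-\eta_k|=|\theta_j-\theta_k|_{2\pi}$ for all $j$, and write
$\etavec=t\one+\yvec$ with $\sum_jy_j=0$. The mean $t$ minimises the sum of squared
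deviations, so $\|\yvec\|^2\le\sum_j(\eta_j-\eta_k)^2\le4(n-1)\delta$.
By \eqref{eq:meansquare},
\[
   m(\yvec)\le\frac{4r(n-r)}{n}\,\delta\le4s\delta .
\]
Next, add a multiple of $\frac{2\pi}{r}\one$ to $\etavec$ so that $|rt|\le\pi$.
This leaves $\yvec$ unchanged and keeps $\etavec$ in $\thetavec+L$.
By \eqref{eq:L}, for every $W$ we now have
\[
   |rt|=|\eta_W-y_W|_{2\pi}\le|\theta_W|_{2\pi}+|y_W| .
\]
Squaring and averaging over $W$ gives $(rt)^2\le2\delta+2m(\yvec)$.
Using \eqref{eq:meansquare} once more,
\[
   \frac1N\sum_W\eta_W^2=(rt)^2+m(\yvec)\le2\delta+12s\delta\le13\,s\delta .
\]
This establishes \eqref{eq:round} and completes the proof. \qed

\end{document}
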